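\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\setR}{\mathbb R}
\newcommand{\setC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Causal couplings in noncommutative geometry and the causal structure of Moyal spacetime}
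\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two states of an arbitrary Lorentzian spectral triple are causally related if and only if they admit a causal coupling: one vector induces them in two representations which are ordered on all causal elements. The closed cones for which such couplings exist at every matrix level are exactly those stable under operator monotone functions. We then characterize the causal relation between all pure and mixed states of Moyal--Minkowski spacetime. In dimension two, a state precedes another if and only if a retarded contraction maps a purification of the first to one of the second. In dimension four and higher the contraction must also satisfy a von Neumann inequality defined by the Dirac matrices, and we show that this condition cannot be dropped.
\end{abstract}

\section{Introduction}

Franco and Eckstein \cite{FE} showed that the causal order of a globally hyperbolic spacetime can be read from its Dirac operator $D$ and a fundamental symmetry $\J$. They call a Hermitian element $a$ causal if $\J[D,a]\leq0$. A state precedes another if no causal element has a larger expectation in the first than in the second. This makes sense for every Lorentzian spectral triple. They asked what the order means for a noncommutative algebra, and in particular what causal futures look like on Moyal--Minkowski spacetime.

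The definition lists obstructions, and does not say what connects two states when no obstruction exists. On a classical spacetime the answer is Strassen's theorem \cite{Str}, in the form given by Eckstein and Miller \cite{EM}: two probability measures are causally related if and only if they are the laws of random events $X,Y$ with $X\preceq Y$ almost surely. Causal evolutions of measures are likewise laws of random worldlines \cite{KKO,Mil}. In the noncommutative case the order has been studied model by model, on almost commutative spacetimes \cite{FE2,FE3} and on $\kappa$-Minkowski spacetime \cite{FHMW}. On the Moyal plane, Franco and Wallet \cite{FW} determined it between coherent states, and Franco \cite{Fr} announced a sufficient condition for translates of neighbouring oscillator levels. We know of no criterion for general states. A second approach, Besnard's isocones \cite{Bes1}, requires stability under all increasing functions, but noncommutative causal cones need not have this property \cite{Bes2}. (The other question of \cite{FE}, on the distance formula for globally hyperbolic manifolds, was settled by Minguzzi \cite{Min}.)

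We prove here a Strassen theorem for all Lorentzian spectral triples. Random events are replaced by representations of the algebra, and $X\preceq Y$ by the operator inequality $\pi_0(a)\leq\pi_1(a)$ for all causal $a$. Every causal chain of states comes from one vector and one increasing family of representations, which plays the role of a worldline. The reason is that causal cones are stable under $a\mapsto-a^{-1}$, and we show that this property is also necessary. It amounts to Besnard's axiom with increasing functions replaced by operator monotone ones.

We then use this theorem to describe the order between all density matrices of Moyal--Minkowski spacetime. On the Moyal plane, a vector $\psi_0$ precedes $\psi_1$ if and only if $\psi_1=K\psi_0$ for a contraction $K$ which moves neither null coordinate towards the past. From dimension four on, such a support condition is too weak, and the exact criterion involves the Dirac matrices. We also answer the question of \cite{FE} on causal futures: on the Moyal plane, the future of a pure state is never the closed convex hull of its pure future.

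The proof of the coupling theorem adapts the one-step extension method of Parrott \cite{Par} and of Agler's approach to Pick interpolation, for which see \cite{JKM}. The closest analogue known to us concerns a different order: Davidson and Kennedy \cite{DK} describe the order defined by noncommutative convex functions in terms of dilations. Cones of matrices stable under inversion were studied in \cite{CL}.

Section \ref{cones} isolates the properties of causal cones that we need. Section \ref{coupling} contains the coupling theorem and its converse. Section \ref{moyal} treats Moyal--Minkowski spacetime, and Section \ref{futures} its causal and chronological futures. The Appendix constructs the causal element which separates dimension two from higher dimensions.

\section{Lorentzian spectral triples and Loewner cones}\label{cones}

Let $(\A,\At,\H,D,\J)$ be a Lorentzian spectral triple \cite[Definition 1]{FE}, and let $A$ be the $C^*$-completion of the unitization $\At$. We use only two consequences of the axioms.
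\begin{itemize}
\item The map $\delta(a)=-\J[D,a]$ is a derivation from $\At$ to $B(\H)$, because the commutators are bounded and $\J$ commutes with $\At$.
\item An element of $\At$ which is invertible in $A$ has its inverse in $\At$. This is part of the usual meaning of the term pre-$C^*$-algebra.
\end{itemize}
Linear maps are applied to matrices entry by entry. We put
\begin{equation}\label{cone}
\C_k=\{a\in M_k(\At)\ :\ a=a^*,\ \delta(a)\geq0\},\qquad k\geq1 .
\end{equation}
Then $\C_1$ is the set of all causal elements, and the causal relation between states is
\[
\omega_0\preceq\omega_1\quad\text{iff}\quad\forall a\in\C_1,\ \omega_0(a)\leq\omega_1(a).
\]
The density axiom $(e)$ of \cite[Definition 4]{FE} serves to make this relation antisymmetric. We shall not need it.

\begin{defn}
A \emph{matrix cone} in a unital $C^*$-algebra $A$ is a sequence $\C=(\C_k)$ of convex cones of Hermitian elements of $M_k(A)$ such that:
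\begin{enumerate}
\item[$(a)$] $\C_k$ contains the Hermitian scalar matrices,
\item[$(b)$] $u^*au\in\C_l$ for all $a\in\C_k$ and $u\in M_{k,l}(\setC)$.
\end{enumerate}
It is a \emph{Loewner cone} if moreover:
\begin{enumerate}
\item[$(c)$] $-a^{-1}\in\C_k$ whenever $a\in\C_k$ is invertible and either positive or negative.
\end{enumerate}
\end{defn}

If $\C$ is a Loewner cone, so is $-\C$. This is time reversal.

\begin{prop}\label{der}
For any derivation $\delta$ from $\At$ to the bounded operators of a representation of $A$, the sets \eqref{cone} form a Loewner cone.
\end{prop}

\begin{proof}
Properties $(a)$ and $(b)$ follow from $\delta(1)=0$ and linearity. If $a\in M_k(\At)$ is positive and invertible, so are its upper left entry and the corresponding Schur complement. The block inversion formula and induction on $k$ therefore give $a^{-1}\in M_k(\At)$. The same holds for negative $a$. Finally $\delta(-a^{-1})=a^{-1}\delta(a)a^{-1}$.
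\end{proof}

All representations are unital, and ucp means unital completely positive. If $\E\subset\E'$ are Hilbert spaces, a map $\Phi':A\to B(\E')$ \emph{dilates} $\Phi:A\to B(\E)$ if $\Phi$ is the compression of $\Phi'$ to $\E$.

\begin{defn}
Let $\C$ be a matrix cone and $\Phi,\Psi:A\to B(\E)$ two ucp maps. We write $\Phi\preceq\Psi$ if $\Phi(a)\leq\Psi(a)$ for all $k$ and all $a\in\C_k$.
\end{defn}

For $\E=\setC^N$ this can be tested on one functional. The formula
\[
s_\Phi(a)=\sum_{i,j=1}^N\Phi(a_{ij})_{ij}
\]
gives a bijection between completely positive maps $A\to M_N(\setC)$ and positive functionals on $M_N(A)$ \cite[Chapter 6]{Pau}. The map $\Phi$ is unital if and only if $s_\Phi$ equals the trace on scalar matrices. A vector $\zeta\in\setC^k\otimes\setC^N$ can be viewed as a matrix $u\in M_{k,N}(\setC)$, and then $\scal{\zeta,\Phi(a)\zeta}=s_\Phi(u^*au)$. Hence, by $(b)$,
\begin{equation}\label{crit}
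\Phi\preceq\Psi\quad\text{iff}\quad s_\Phi\leq s_\Psi\ \text{ on }\C_N .
\end{equation}
For $N=1$ we recover the causal relation between states.

\section{Causal order and causal couplings}\label{coupling}

Our first main result applies, by Proposition \ref{der}, to every Lorentzian spectral triple.

\begin{thm}\label{main}
Let $\C$ be a Loewner cone in $A$. Two states satisfy $\omega_0\preceq\omega_1$ if and only if there exist two representations $\pi_0\preceq\pi_1$ of $A$ on one Hilbert space and a unit vector $\xi$ such that
\[
\omega_0=\scal{\xi,\pi_0(\cdot)\xi},\qquad\omega_1=\scal{\xi,\pi_1(\cdot)\xi}.
\]
More generally, let $\Phi_t:A\to B(\E)$ be ucp maps indexed by a totally ordered set, with $\Phi_s\preceq\Phi_t$ for $s\leq t$. Then the $\Phi_t$ dilate to representations $\pi_t$ on one Hilbert space $\E'\supset\E$ such that $\pi_s\preceq\pi_t$ for $s\leq t$.
\end{thm}

We call $(\pi_0,\pi_1,\xi)$ a \emph{causal coupling}. Its existence clearly implies $\omega_0\preceq\omega_1$, so it is enough to prove the last statement. Property $(c)$ enters only through the next lemma.

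\begin{lemma}\label{schur}
Let $\Phi\preceq\Psi$ be ucp maps into $M_l(\setC)$, and let $\Phi'$ be a ucp map into $M_N(\setC)$ which dilates $\Phi$. If $a\in\C_N$ and $y=y^*\in M_l(A)$ satisfy $a\leq y\oplus0$, then $s_{\Phi'}(a)\leq s_\Psi(y)$.
\end{lemma}

\begin{proof}
Take $r>\norm{y}$ and $\epsilon>0$, and put $b=(r1_l\oplus0)+\epsilon1_N-a$. Then $-b\in\C_N$ and
\[
b\geq\big((r1_l-y)\oplus0\big)+\epsilon1_N\geq\epsilon1_N .
\]
By $(c)$ we have $b^{-1}\in\C_N$. By $(b)$ its upper left $l\times l$ corner lies in $\C_l$. This corner is positive and invertible, so its inverse $c$ satisfies $-c\in\C_l$, again by $(c)$.

The element $c$ is the Schur complement of $b$, which is the largest Hermitian element of $M_l(A)$ with $c\oplus0\leq b$. In particular $r1_l-y\leq c$. Therefore
\[
rl-s_\Psi(y)\leq s_\Psi(c)\leq s_\Phi(c)=s_{\Phi'}(c\oplus0)\leq s_{\Phi'}(b)=rl+\epsilon N-s_{\Phi'}(a).
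\]
We conclude by letting $\epsilon\to0$.
\end{proof}

\begin{prop}\label{ext}
Let $\Phi\preceq\Psi$ be ucp maps into $B(\E)$, and let $\Phi':A\to B(\E')$ be a ucp dilation of $\Phi$. Then $\Psi$ has a ucp dilation $\Psi':A\to B(\E')$ with $\Phi'\preceq\Psi'$.
\end{prop}

\begin{proof}
Suppose first that $\E=\setC^l$ and $\E'=\setC^N$. For Hermitian $x\in M_N(A)$, define
\[
q(x)=\inf\{s_\Psi(y)-s_{\Phi'}(a)\ :\ y=y^*\in M_l(A),\ a\in\C_N,\ x+a\leq y\oplus0\}.
\]
The choice $y=0$, $a=-\norm{x}1_N$ shows that $q(x)<\infty$. Lemma \ref{schur} gives $q(0)=0$. Since the constraints are stable under sums and positive multiples, $q$ is finite and sublinear. By the Hahn--Banach theorem there is a real linear functional $s\leq q$. It has the following properties:
\begin{itemize}
\item $s(x)\leq0$ for $x\leq0$, as we may take $y=0$ and $a=0$;
\item $s(y\oplus0)\leq s_\Psi(y)$ for every Hermitian $y$, so that equality holds;
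\item $s(-a)\leq-s_{\Phi'}(a)$ for $a\in\C_N$.
\end{itemize}
The first gives $s=s_{\Psi'}$ for a completely positive map $\Psi'$. The second says that $\Psi'$ dilates $\Psi$. By $(a)$, the third implies that $s=s_{\Phi'}$ on scalar matrices, so $\Psi'$ is unital. By \eqref{crit} it also gives $\Phi'\preceq\Psi'$.

In general, apply this to the compressions to $F\subset F\oplus F'$, where $0\neq F\subset\E$ and $F'\subset\E'\ominus\E$ have finite dimension. Extend the resulting map to $\E'$ by a fixed state on the orthogonal complement of $F\oplus F'$. The ucp maps into $B(\E')$ form a compact set for pointwise weak operator convergence \cite[Chapter 7]{Pau}. Any cluster point, as $F$ and $F'$ increase, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first a finite chain $\Phi_1\preceq\dots\preceq\Phi_r$ and fix an index $j$. By Stinespring's theorem, $\Phi_j$ dilates to a representation on some $\E_1\supset\E$. Apply Proposition \ref{ext} successively to $\Phi_{j+1},\dots,\Phi_r$, and the same proposition for $-\C$ to $\Phi_{j-1},\dots,\Phi_1$. This gives a chain on $\E_1$ which dilates the original one and whose $j$-th member is a representation.

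Repeat this step while $j$ runs cyclically through $1,\dots,r$. We obtain spaces $\E_1\subset\E_2\subset\cdots$ carrying compatible chains. They define ucp maps $\pi_1\preceq\dots\preceq\pi_r$ on the completion $\E'$ of the union. Let $P_\nu$ be the projection onto $\E_\nu$. For each $j$ there are infinitely many $\nu$ with
\[
P_\nu\pi_j(ab)P_\nu=P_\nu\pi_j(a)P_\nu\pi_j(b)P_\nu\qquad\forall a,b\in A .
\]
Since $P_\nu\to1$ strongly, $\pi_j$ is multiplicative.

For an arbitrary index set, each nonempty finite subset $F$ gives a space $\E_F\supset\E$ and representations $\pi_t^F$, $t\in F$. For $t\notin F$ let $\pi_t^F$ be any representation on $\E_F$. Choose an ultrafilter on the finite subsets which contains every set $\{F:t\in F\}$. The ultraproducts of the $\pi_t^F$ have the required properties.
\end{proof}

When the states are given as vectors of fixed representations, the following form is more convenient.

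\begin{defn}
Let $\pi_0,\pi_1$ be representations of $A$ on $\E_0,\E_1$. A bounded operator $K:\E_0\to\E_1$ is a \emph{causal contraction} if
\[
K^*\pi_1(b)K\leq\pi_0(b)\qquad\text{for all $k$ and all positive } b\in-\C_k ,
\]
where $K$ acts diagonally on $\setC^k\otimes\E_0$.
\end{defn}

Taking $b=1$ shows that $\norm K\leq1$. The condition reads $\norm{\pi_1(b)^{1/2}K\zeta}\leq\norm{\pi_0(b)^{1/2}\zeta}$ for all $\zeta$, so causal contractions form a weakly closed set.

\begin{cor}\label{interp}
Let $\C$ be a Loewner cone, and let $\omega_i=\scal{\psi_i,\pi_i(\cdot)\psi_i}$ with unit vectors $\psi_i\in\E_i$. Then $\omega_0\preceq\omega_1$ if and only if $\psi_1=K\psi_0$ for some causal contraction $K$.
\end{cor}

\begin{proof}
If $K$ exists and $a\in\C_1$, the element $b=\norm a1-a$ gives $\omega_0(a)\leq\omega_1(a)$.

Conversely, $\pi_0$ dilates $\omega_0$ from the line $\setC\psi_0$. Proposition \ref{ext} gives a ucp map $\Psi':A\to B(\E_0)$ with $\pi_0\preceq\Psi'$ and $\scal{\psi_0,\Psi'(\cdot)\psi_0}=\omega_1$. Write $\Psi'=V^*\pi(\cdot)V$ with $V$ an isometry and $\pi$ a representation. The vectors $V\psi_0$ and $\psi_1$ induce the same state. By uniqueness of the GNS representation, some partial isometry $U$ intertwines $\pi$ with $\pi_1$ and maps $V\psi_0$ to $\psi_1$. Put $K=UV$. The projection $U^*U$ commutes with $\pi(A)$, so for positive $b\in-\C_k$,
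\[
K^*\pi_1(b)K=V^*U^*U\pi(b)V\leq\Psi'(b)\leq\pi_0(b).\qedhere
\]
\end{proof}

We now show that property $(c)$ is exactly what the coupling theorem requires.

\begin{thm}\label{converse}
For a norm closed matrix cone $\C$ in $A$, the following are equivalent.
\begin{enumerate}
\item $\C$ is a Loewner cone.
\item Any two ucp maps $\Phi_0\preceq\Phi_1$ into a matrix algebra dilate to representations $\pi_0\preceq\pi_1$ on one Hilbert space.
\item There are representations $\pi_0,\pi_1$ such that each $\C_k$ consists of the Hermitian $a$ with $\pi_0(a)\leq\pi_1(a)$.
\item There are a representation $\pi$ and a self-adjoint operator $L$ such that each $\C_k$ consists of the Hermitian $a$ for which $s\mapsto e^{isL}\pi(a)e^{-isL}$ is nondecreasing.
\item $f(a)\in\C_k$ whenever $a\in\C_k$ and $f$ is operator monotone on an open interval containing the spectrum of $a$.
\end{enumerate}
\end{thm}

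\begin{proof}
Theorem \ref{main} gives $1\Rightarrow2$.

Assume 2, and let $a\in M_k(A)$ be Hermitian with $a\notin\C_k$. There is a bounded Hermitian functional $f$ with $f\geq0$ on $\C_k$ and $f(a)<0$. It vanishes on scalar matrices. Write $f=f_1-f_0$ with $f_0,f_1$ positive. For large $r$, the functional $r\tr-f_0$ is positive on $M_k(\setC)$, and it extends to a positive functional $h$ on $M_k(A)$. Then $(f_i+h)/r=s_{\Phi_i}$ for ucp maps $\Phi_i$, and $\Phi_0\preceq\Phi_1$ by \eqref{crit}. Their dilations satisfy $\pi_0\preceq\pi_1$ and $\pi_0(a)\not\leq\pi_1(a)$. The direct sum over all such $a$ gives 3.

Assume 3, with $\pi_0,\pi_1$ acting on $\E$. On $L^2(\setR;\E)$ take $L=-i\,d/dt$, and let $\pi(a)$ act as $\pi_0(a)$ for $t<0$ and as $\pi_1(a)$ for $t>0$. Conjugation by $e^{isL}$ moves the jump to $t=-s$, which gives 4.

Functional calculus commutes with representations and with unitary conjugation, so $4\Rightarrow5$. Finally $5\Rightarrow1$, since $-1/t$ is operator monotone on each open half-line $t>0$ and $t<0$.
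\end{proof}

Three comments are in order.
\begin{itemize}
\item For a Lorentzian spectral triple, $L=i\J D$ is self-adjoint and $\delta(a)=i[L,a]$. Condition 4 is thus the integrated form of the axiom of \cite{FE}, and condition 5 is the operator monotone form of Besnard's axiom. The operator $L$ constructed in the proof has in general unbounded commutators, so it does not define a spectral triple.
\item A Loewner cone in a commutative algebra need not be an isocone. The operator monotone functions on an interval give an example.
\item The two representations of a coupling cannot be required to commute. In a causal coupling of $\omega$ with itself, the positive operator $\pi_1(a)-\pi_0(a)$ has zero expectation for causal $a$, so $\pi_0(a)\xi=\pi_1(a)\xi$. If $\omega$ is pure and the representations commute, the joint state is a product. This forces $\omega(a^2)=\omega(a)^2$, which fails for the vector states of the next section.
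\end{itemize}

\section{Causality on Moyal--Minkowski spacetime}\label{moyal}

Let $n\geq2$ be even and let $\Theta$ be an invertible real skew-symmetric $n\times n$ matrix. The coordinates $x^0,\dots,x^{n-1}$ act irreducibly on $\h=L^2(\setR^{n/2})$, with $[x^\mu,x^\nu]=i\Theta^{\mu\nu}$. For a covector $p$, put $e(p)=e^{ip\cdot x}$. For a vector $v$, exactly one of these unitaries, denoted by $W(v)$, satisfies $W(v)^*x^\mu W(v)=x^\mu+v^\mu$. There is a symplectic form $\varsigma$ such that
\begin{equation}\label{weyl}
W(v)W(w)=e^{i\varsigma(v,w)/2}W(v+w),\qquad e(p)W(v)e(p)^*=e^{ip\cdot v}W(v).
\end{equation}
We write $\alpha_v(a)=W(v)^*aW(v)$, and $\partial_\mu a$ for the derivatives of $\alpha_v(a)$ at $v=0$.

We use the Moyal triple of \cite[Section 2]{FE}, see also \cite{Gay,Fr}. Its unitization consists of the smooth functions bounded together with all their derivatives. Weyl quantization identifies it with
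\[
\At=\{a\in B(\h)\ :\ v\mapsto\alpha_v(a)\text{ is smooth in norm}\}
\]
\cite{Cor}, and identifies the closure of $\A$ with the compact operators. The states of $\A$ are therefore the density matrices on $\h$. The representation on $\H$ is a multiple of $\h$, so we may write
\[
\delta(a)=\sum_\mu\Gamma^\mu\otimes\partial_\mu a,\qquad\Gamma^\mu=-\gamma^0\gamma^\mu .
\]
Here $\Gamma^0=1$, and $\Gamma^1,\dots,\Gamma^{n-1}$ are anticommuting Hermitian unitaries.

Let $V_+=\{v:v^0\geq|\vec v|\}$ and $V_+^*=\{p:p_0\geq|\vec p|\}$. For $p\in V_+^*$ we have $p_\mu\Gamma^\mu\geq0$. Hence $f(p\cdot x)$ is causal for every nondecreasing function $f$ which is bounded together with all its derivatives.

Fix a separable Hilbert space $\m$, and let $A$ act on the first factor of $\h\otimes\m$. A \emph{purification} of a density matrix $\rho$ is a unit vector of $\h\otimes\m$ which induces $\rho$. For pure states we can take $\m=\setC$, and $\m=\ell^2$ serves for all states.

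\begin{defn}
An operator $K\in B(\h\otimes\m)$ is \emph{retarded} if it leaves invariant the range of the spectral projection $1_{[t,\infty)}(p\cdot x)$ for every null covector $p\in V_+^*$ and every $t\in\setR$.
\end{defn}

Retarded operators form a weakly closed algebra, which contains $W(v)$ for $v\in V_+$. For $n=2$ and $\m=\setC$ it is the Fourier binest algebra of Katavolos and Power \cite{KP}.

To state a finer condition, we let operators act by twisted convolution. On $L^2(\setR^n)$ put
\[
(\lambda(v)g)(y)=e^{i\varsigma(v,y)/2}g(y-v).
\]
These unitaries obey the same product rule as the $W(v)$. By the Stone--von Neumann theorem, $L^2(\setR^n)\cong\h\otimes\h'$ with $\lambda(v)=W(v)\otimes1$. Thus every $K\in B(\h\otimes\m)$ defines an operator $\lambda(K)$ on $L^2(\setR^n;\m)$. We use the same symbol on $L^2(\setR^n;\m\otimes\G)$, where it acts trivially on the extra factor $\G$.

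\begin{defn}
A tuple $T=(T_0,\dots,T_{n-1})$ of commuting bounded operators on a separable Hilbert space $\G$ is \emph{admissible} if $\sum_\mu\Gamma^\mu\otimes(T_\mu+T_\mu^*)\geq0$. An operator $K\in B(\h\otimes\m)$ is a \emph{Dirac contraction} if
\begin{equation}\label{agler}
\int\norm{e^{-y\cdot T}(\lambda(K)g)(y)}^2dy\ \leq\ \int\norm{e^{-y\cdot T}g(y)}^2dy
\end{equation}
for every admissible $T$ and every $g\in L^2(\setR^n;\m\otimes\G)$.
\end{defn}

This is a bound on a Laplace transform. Each null vector of $V_+$ has the form $v^\mu=\scal{s,\Gamma^\mu s}$ for some spinor $s$, so $\norm{e^{-v\cdot T}}\leq1$ on $V_+$. Suppose that $K=\int_{V_+}W(v)\otimes\kappa(v)\,dv$, with $\kappa$ integrable or a finite measure. Since $e^{-y\cdot T}=e^{-v\cdot T}e^{-(y-v)\cdot T}$, condition \eqref{agler} then reads
\begin{equation}\label{laplace}
\norm{\int_{V_+}W(v)\otimes\kappa(v)\otimes e^{-v\cdot T}\,dv}\leq1 .
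\end{equation}
Von Neumann inequalities of this kind define the Schur--Agler classes of function theory \cite{AT}. Our second main result is the following.

\begin{thm}\label{moyalthm}
Let $\rho_0,\rho_1$ be density matrices on $\h$, with purifications $\psi_0,\psi_1\in\h\otimes\m$.
\begin{enumerate}
\item $\rho_0\preceq\rho_1$ if and only if $\psi_1=K\psi_0$ for some Dirac contraction $K$. Every Dirac contraction is a retarded contraction.
\item If $n=2$, then $\rho_0\preceq\rho_1$ if and only if $\psi_1=K\psi_0$ for some retarded contraction $K$.
\item If $n\geq4$, there are density matrices $\rho_0\not\preceq\rho_1$ of finite rank whose purifications are related by a retarded contraction.
\end{enumerate}
\end{thm}

The proof rests on two propositions and on the Appendix.

\begin{prop}\label{equiv}
An operator $K\in B(\h\otimes\m)$ is a causal contraction if and only if it is a Dirac contraction.
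\end{prop}

\begin{proof}
Let $K$ be a causal contraction. Consider a bounded smooth function $\beta:\setR^n\to B(\G)$ with $\beta\geq0$ and $\sum_\mu\Gamma^\mu\otimes\partial_\mu\beta\leq0$, acting by multiplication. We claim that
\begin{equation}\label{weight}
\lambda(K)^*\beta\,\lambda(K)\leq\beta .
\end{equation}
After mollifying, we may assume that all derivatives of $\beta$ are bounded. View $\beta$ as an operator on $\h\otimes\h'\otimes\G$. Since $\lambda(v)^*\beta\lambda(v)=\beta(\cdot+v)$, its compression to $\h\otimes F$ is a positive element of $-\C_k$ for every $k$-dimensional subspace $F\subset\h'\otimes\G$. The operator $\lambda(K)$ acts trivially on $\h'\otimes\G$. So \eqref{weight} holds on each $\h\otimes F\otimes\m$, and by density everywhere.

For admissible $T$, put $\beta(y)=e^{-y\cdot T^*}e^{-y\cdot T}$. Then $\partial_\mu\beta=-e^{-y\cdot T^*}(T_\mu+T_\mu^*)e^{-y\cdot T}$, so $\sum_\mu\Gamma^\mu\otimes\partial_\mu\beta\leq0$. The bounded positive functions $\beta_R=R-R^2(\beta+R)^{-1}$ obey the same inequality, because
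\[
\partial_\mu\beta_R=R^2(\beta+R)^{-1}(\partial_\mu\beta)(\beta+R)^{-1}.
\]
They increase to $\beta$ as $R\to\infty$. Now \eqref{weight} for $\beta_R$ and monotone convergence give \eqref{agler}.

Conversely, let $K$ be a Dirac contraction and let $b\in-\C_k$ be positive. Adding a small constant, we may assume that $b$ is invertible. Put $\beta(z)=\alpha_z(b)$. Let $\G$ be the space of $f\in L^2(\setR^n;\h\otimes\setC^k)$ whose Fourier transform is supported in a given ball, with the equivalent norm
\[
\norm f_\G^2=\int\scal{f(z),\beta(z)f(z)}dz .
\]
The operators $T_\mu=\partial/\partial z^\mu$ are bounded on $\G$ and commute. For a spinor $f$ with components in $\G$, integration by parts gives
\[
\sum_\mu\scal{f,\Gamma^\mu\otimes(T_\mu+T_\mu^*)f}_\G=-\int\scal{f(z),\delta(\alpha_z(b))f(z)}dz\geq0 .
\]
So $T$ is admissible. Moreover $e^{-y\cdot T}f=f(\cdot-y)$.

Apply \eqref{agler} to $g(y)=g_1(y)\otimes\chi$, where $g_1\in L^2(\setR^n;\m\otimes\h\otimes\setC^k)$ and $\chi$ is a normalized scalar function of $z$ with Fourier transform supported in the ball. We obtain \eqref{weight} for the function $y\mapsto\int|\chi(z)|^2\beta(y+z)\,dz$. Enlarging the ball and letting $|\chi|^2$ concentrate at $0$ gives \eqref{weight} for $\beta$ itself.

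It remains to untwist, by a form of Fell's absorption principle. Define a unitary $Z$ by $(Zg_1)(y)=W(y)g_1(y)$. Then $\beta=Z^*bZ$, and \eqref{weyl} gives
\[
(Z\lambda(v)Z^*g_1)(y)=W(v)g_1(y-v).
\]
After a Fourier transform in $y$, this operator becomes multiplication by $e^{-ip\cdot v}W(v)=e(p)^*W(v)e(p)$. The $W(v)$ generate $B(\h)$, and both constructions are normal representations. Hence $Z\lambda(K)Z^*$ becomes multiplication by $K_p=e(p)^*Ke(p)$. So \eqref{weight} says that $K_p^*bK_p\leq b$ for almost every $p$. Since $K_p$ is strongly continuous in $p$, this holds for $p=0$.
\end{proof}

\begin{prop}\label{plane}
If $n=2$, every retarded contraction $K$ is a Dirac contraction.
\end{prop}

\begin{proof}
By Proposition \ref{equiv}, the Dirac contractions form a weakly closed set. We use this to reduce to integrable kernels.

Let $P$ be a projection of finite rank on $\m$, and let $G=\int h(v)W(v)\,dv$, where $h$ is a bounded probability density with compact support in $V_+$. Then $K'=PKPG$ is a retarded contraction, and $K'\to K$ strongly as $P\to1$ and $h$ concentrates at $0$. The Weyl transform maps $L^2(\setR^2)$ onto the Hilbert--Schmidt operators. So $G$ and $K'$ are Hilbert--Schmidt, and $K'=\int W(v)\otimes\kappa(v)\,dv$ with a square integrable matrix function $\kappa$.

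We check that $\kappa$ is supported in $V_+$ (compare \cite{KP}). Let $p\in V_+^*$ be null and nonzero. In the spectral representation of $p\cdot x$, the integral kernel $K'(q,q')$ vanishes for $q<q'$. Conjugation by $e(sp)$ is a unitary group on Hilbert--Schmidt operators. It multiplies this kernel by $e^{is(q-q')}$, and it multiplies $\kappa$ by $e^{isp\cdot v}$. Comparing its spectral subspaces in the two descriptions, we find that $\kappa$ vanishes where $p\cdot v<0$. The two null directions give the claim.

Averaging $e(p)K'e(p)^*$ over $p$ with a narrow Gaussian density approximates $K'$ and does not increase the norm. It multiplies $\kappa$ by a Gaussian, which makes it integrable. We may therefore assume that $K=\int_{V_+}W(v)\otimes\kappa(v)\,dv$ with $\kappa$ integrable, and we must prove \eqref{laplace}.

The matrix $\Gamma^1$ has both eigenvalues $\pm1$. So, for admissible $T$, the operators $-(T_0\pm T_1)$ generate two commuting contraction semigroups, and $e^{-v\cdot T}$, $v\in V_+$, is their joint semigroup. We use the continuous form of And\^o's theorem, due to S{\l}oci\'nski \cite{Slo}: every strongly continuous two-parameter semigroup of contractions is the compression of a strongly continuous unitary representation of $\setR^2$. By the spectral theorem for this representation, the left-hand side of \eqref{laplace} is at most
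\[
\sup_p\norm{\int e^{ip\cdot v}W(v)\otimes\kappa(v)\,dv}=\sup_p\norm{e(p)Ke(p)^*}=\norm K\leq1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{moyalthm}]
The equivalence in 1 follows from Corollary \ref{interp} and Proposition \ref{equiv}. Let $f$ be a nonincreasing function, bounded with all its derivatives, which vanishes exactly on $[t,\infty)$. For $p\in V_+^*$, the element $b=f(p\cdot x)$ is positive and lies in $-\C_1$. The inequality $K^*bK\leq b$ shows that $K$ preserves the kernel of $b$. Hence causal contractions are retarded. Statement 2 now follows from Proposition \ref{plane}.

For 3 we use Lemma \ref{gap} of the Appendix. It provides Hermitian $4\times4$ matrices $Y^\mu$, with $p_\mu Y^\mu\geq0$ for $p\in V_+^*$, and a causal element $a_0$ such that $\delta'(a_0)$ is not positive, where
\[
\delta'(a)=\sum_\mu Y^\mu\otimes\partial_\mu a .
\]
By Proposition \ref{der}, the derivation $\delta'$ defines a second Loewner cone $\C'$.

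Choose $\Xi\in\setC^4\otimes\h$, with components in the Schwartz space, such that $\scal{\Xi,\delta'(a_0)\Xi}<0$. Each $\partial_\mu$ is the commutator with a linear combination of the $x^\nu$. Hence $\scal{\Xi,\delta'(a)\Xi}=\tr(\tau a)$ for a nonzero Hermitian operator $\tau$ of finite rank, and $\tr\tau=0$. Write $\tau=r(\rho_1-\rho_0)$, with $r>0$ and density matrices $\rho_0,\rho_1$ of finite rank. The element $a_0$ shows that $\rho_0\not\preceq\rho_1$.

On the other hand $\tr(\tau a)\geq0$ on $\C_1'$, so $\rho_0$ precedes $\rho_1$ in the order of $\C'$. By Corollary \ref{interp}, a causal contraction for $\C'$ maps $\psi_0$ to $\psi_1$. The elements $b=f(p\cdot x)$ used above also lie in $-\C'_1$, so this contraction is retarded.
\end{proof}

We add two illustrations.
\begin{itemize}
\item By \eqref{laplace}, $W(v)$ is a Dirac contraction for $v\in V_+$. So every state precedes its future translates, which extends the relations found in \cite{FW} for coherent states. The unitary $1-2\int_0^\infty e^{-s}W(sv)\,ds$ is also a Dirac contraction, since the operator in \eqref{laplace} is then the Cayley transform of an accretive operator. It gives causal relations which change the shape of a wave packet.
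\item Even for $n=2$, the laws of the coordinates $p\cdot x$ do not decide the order. Use null coordinates $y^\pm$. Let $\rho_0$ be the equal mixture of the coherent states centred at $(0,0)$ and $(2R,2R)$, and $\rho_1$ that of the coherent states centred at $(R,3R)$ and $(3R,R)$. For each $p\in V_+^*$, the law of $p\cdot x$ in $\rho_1$ stochastically dominates its law in $\rho_0$. However, the anti-Wick quantization of the indicator function of $\{y^+,y^->3R/2\}$ is causal. As $R\to\infty$, its expectation tends to $1/2$ in $\rho_0$ and to $0$ in $\rho_1$.
\end{itemize}

\section{Causal and chronological futures}\label{futures}

Three causal futures of a state $\chi$ are defined in \cite[Section 4]{FE}. The set $J_S^+(\chi)$ is taken among all states, $J_P^+(\chi)$ among pure states, and $J_\M^+(\chi)$ among the pure states which do not vanish on $\A$. The chronological future $I^+_\M(\chi)$ is the weak-$^*$ interior of $J^+_\M(\chi)$ within this last class. On a manifold, the mixed future of a point consists of the mixtures of its pure future. Franco and Eckstein suggested that the situation might be different on Moyal spacetime.

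There the pure states which do not vanish on $\A$ are the vector states of $\h$. If $\chi$ is induced by $\psi$, Theorem \ref{moyalthm} shows that $J^+_\M(\chi)$ is given by the unit vectors $K\psi$, where $K$ is a Dirac contraction on $\h$.

\begin{prop}
Let $\chi$ be the state induced by a unit vector $\psi\in\h$.
\begin{enumerate}
\item If $n=2$, then $J_S^+(\chi)$ has an extreme point of rank two, and it is strictly larger than the weak-$^*$ closed convex hull of $J_P^+(\chi)$.
\item For every even $n$, the set $I_\M^+(\chi)$ is empty.
\end{enumerate}
\end{prop}

\begin{proof}
The construction for 1 is modelled on the extreme Schur multipliers of \cite{LS}. Let $v\in V_+$ be null and nonzero, and write $z=W(v)=e(p)$. By \eqref{weyl} we can see that $p\cdot v=0$, since $W(sv)=e(sp)$ commutes with $W(v)$ for all $s$. So $p$ is null. Let $q=\pm p\cdot x$, with the sign for which $\pm p\in V_+^*$. Put
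\[
K_1=\tfrac12(1+z),\qquad K_2=\tfrac12z(1-z),\qquad\rho=\sum_{i=1}^2|K_i\psi\rangle\langle K_i\psi| .
\]
The $K_i$ are retarded and $K_1^*K_1+K_2^*K_2=1$. So $\chi\preceq\rho$ by Theorem \ref{moyalthm}, with $\m=\setC^2$. The $K_i$ are functions of $q$, so $q$ has the same law in $\rho$ and in $\chi$. This law is absolutely continuous. It follows that $K_1\psi$ and $K_2\psi$ are linearly independent.

Suppose that $\rho$ is the midpoint of two states $\rho',\rho''\in J_S^+(\chi)$. Since $\rho'\leq2\rho$, we have $\rho'=\sum c_{ij}|K_i\psi\rangle\langle K_j\psi|$. For each causal element $f(q)$, both states give at least the value $\chi(f(q))$, and their average gives exactly this value. So $q$ has the same law in $\rho'$ and in $\chi$. This means that
\[
\sum c_{ij}K_i\overline{K_j}=1=|K_1|^2+|K_2|^2
\]
on a subset of the circle $|z|=1$ of positive measure, hence identically. The four trigonometric polynomials $4K_i\overline{K_j}$ are $2\pm(z+\bar z)$, $1-z^2$ and $1-\bar z^2$. They are linearly independent, so $c_{ij}=\delta_{ij}$ and $\rho'=\rho$. Thus $\rho$ is extreme.

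If $J_S^+(\chi)$ were the closed convex hull of $J_P^+(\chi)$, Milman's theorem would make $\rho$ a weak-$^*$ limit of pure states. But a pure state is either a vector state or zero on the compact operators. On the compact operators, a limit of such states has rank at most one. This proves 1.

For 2, let $E_t=1_{(-\infty,t)}(x^0)$. Testing with functions of $x^0$ shows that every unit vector $\phi$ in the future of $\psi$ satisfies $\norm{E_t\phi}\leq\norm{E_t\psi}$. Take any unit vector $\phi$, a unit vector $\eta_t$ in the range of $E_t$, and $\epsilon_t=2\norm{E_t\psi}+e^t$. Let $\phi_t$ be the normalization of $(1-E_t)\phi+\epsilon_t\eta_t$. As $t\to-\infty$ we have $\phi_t\to\phi$, while eventually $\norm{E_t\phi_t}>\epsilon_t/2>\norm{E_t\psi}$. So the complement of $J^+_\M(\chi)$ is dense.
\end{proof}

\section{Outlook}

The order of \cite{FE}, defined by observables, has now an equivalent description by events and worldlines, provided that events are understood as representations which need not commute. On Moyal spacetime this gives a criterion for all density matrices. It depends only on the light cone in dimension two, and on the Dirac matrices in higher dimensions.

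Several questions remain. The families of representations in Theorem \ref{main} are increasing, but we have not shown that they can be chosen continuous. Theorem \ref{moyalthm} reduces the order to an interpolation problem, and does not give closed formulas such as the exact time needed to pass between two oscillator levels. We do not know whether its third statement holds with two pure states. Finally, since the topological definition of chronology gives an empty relation on Moyal spacetime, it is natural to look for a definition based on proper time. A dual form of the noncommutative Lorentzian distance in terms of couplings would provide one.

\appendix
\section*{Appendix: A causal element in dimension $n\geq4$}

We keep the notation of Section \ref{moyal}. The letters $\sigma^1,\sigma^2,\sigma^3$ denote the Pauli matrices, $\sigma^0=1$, and the index $i$ runs from $1$ to $3$.

\begin{lemma}\label{ppt}
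There are Hermitian matrices $X_1,X_2,X_3,Y^0,\dots,Y^3\in M_4(\setC)$ such that:
\begin{itemize}
\item $\norm{\sum_i\sigma^i\otimes X_i}<1$,
\item $p_0Y^0+\sum_ip_iY^i\geq0$ whenever $p_0\geq|\vec p|$,
\item $Y^0\otimes1+\sum_iY^i\otimes X_i$ is not positive.
\end{itemize}
\end{lemma}

\begin{proof}
There is a positive $\varrho\in M_2(\setC)\otimes M_4(\setC)$ with positive partial transpose which is not a sum of tensor products of positive matrices \cite{Wor,Hor}. Such sums form a closed cone. Adding a small multiple of $1$, we may assume that $\varrho$ and its partial transpose are positive definite. After a congruence on the second factor, $\varrho=1+\sum_i\sigma^i\otimes X_i$. Transposition followed by conjugation by $\sigma^2$ changes the sign of each $\sigma^i$. So $1-\sum_i\sigma^i\otimes X_i$ is also positive definite, which gives the first property.

By separation, there is a Hermitian $w=\sum_{\mu=0}^3\sigma^\mu\otimes w_\mu$ with $\tr(w\varrho)<0$ and $\tr(w(P\otimes Q))\geq0$ for all positive $P,Q$. Let $Y^\mu$ be the transpose of $w_\mu$. Taking $P=p_\mu\sigma^\mu$ gives the second property. In the vector $\sum_re_r\otimes e_r$, the matrix $Y^0\otimes1+\sum_iY^i\otimes X_i$ has expectation $\frac12\tr(w\varrho)<0$.
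\end{proof}

Put $Y^\mu=0$ for $\mu>3$ and $\delta'(a)=\sum_\mu Y^\mu\otimes\partial_\mu a$.

\begin{lemma}\label{gap}
If $n\geq4$, there is a Hermitian $a_0\in\At$ such that $\delta(a_0)$ is positive and $\delta'(a_0)$ is not.
\end{lemma}

\begin{proof}
We first realize the $X_i$ inside the Moyal algebra. Choose a basis $k_j,l_j$, $1\leq j\leq n/2$, of covectors with $\Theta(k_j,l_j)=\pi/2$ and all other pairings zero. The unitaries $U_j=e(k_j)$ and $V_j=e(l_j)$ commute for different $j$, and $U_jV_j=\pm iV_jU_j$. Let $\R$ be the $C^*$-algebra that they generate. The elements $U_j^4,V_j^4$ are central. An irreducible representation of $\R$ is determined up to equivalence by their values. Its image is $M_4(\setC)^{\otimes n/2}$, with the $j$-th factor generated by $U_j,V_j$. The automorphisms $\alpha_v$ multiply the generators by arbitrary phases. So there is an irreducible representation $\chi$ in which all $U_j^4,V_j^4$ equal $1$, and every irreducible representation is equivalent to some $\chi\circ\alpha_v$.

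Choose Hermitian Laurent polynomials $P_i$ in $U_1,V_1$ with $\chi(P_i)=X_i\otimes1$. In an irreducible representation, the norm of $\sum_i\sigma^i\otimes P_i$ is a continuous function of the values of $(U_1^4,V_1^4)$, and it is less than $1$ at $(1,1)$. Let $0\leq h\leq1$ be a smooth function on the two-torus, supported close enough to $(1,1)$, with $h(1,1)=1$. The Hermitian elements $B_i=h(U_1^4,V_1^4)P_i$ lie in $\R\cap\At$ and satisfy
\[
\chi(B_i)=X_i\otimes1,\qquad c:=\norm{\textstyle\sum_i\sigma^i\otimes B_i}<1 .
\]

Next we turn the $B_i$ into derivatives. Let $\Lambda$ be the lattice generated by the $4k_j$ and $4l_j$. For $p\in\Lambda$, the unitary $e(p)$ is a product of powers of the $U_j^4,V_j^4$, because the Weyl phases equal $1$. It is thus central in $\R$, and $\chi(e(p))=1$. For large $N$, choose $p^i\in\Lambda$ within a bounded distance of $N\,dx^i$, and put
\[
b=\frac1N\sum_iB_i\sin(p^i\cdot x).
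\]
This is a Hermitian element of $\At$, and its derivatives lie in $\R$. Up to errors of norm $O(1/N)$, we have $\partial_ib=B_i\cos(p^i\cdot x)$, and the other derivatives vanish.

In an irreducible representation of $\R$ the three cosines are scalars in $[-1,1]$, so they form a convex combination of sign vectors $(\epsilon_i)$. Each triple $(\epsilon_i\Gamma^i)$ consists of anticommuting Hermitian unitaries, and is therefore a direct sum of copies of $(\sigma^i)$ and $(-\sigma^i)$. Hence $\norm{\delta(b)}\leq c+O(1/N)$. Moreover, $\chi$ maps $Y^0\otimes1+\delta'(b)$ to
\[
\Big(Y^0\otimes1+\sum_iY^i\otimes X_i\Big)\otimes1+O(1/N).
\]
We can therefore fix $N$ such that $1+\delta(b)$ is positive and invertible, while $Y^0\otimes1+\delta'(b)$ is not positive.

The unbounded operator $x^0+b$ has the required properties, and it remains to truncate it. Let $g=(1+(x^0/R)^2)^{-1/2}$ and
\[
a_0=R\arctan(x^0/R)+gbg\ \in\ \At .
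\]
We have $\partial_0g=gr$, where $r$ is a function of $x^0$ with $\norm r\leq1/(2R)$. Thus
\[
\partial_0a_0=g(1+\partial_0b+rb+br)g,\qquad\partial_\mu a_0=g(\partial_\mu b)g\quad\text{for }\mu\neq0 .
\]
It follows that
\[
\delta(a_0)=g\big(1+\delta(b)+O(1/R)\big)g,\qquad\delta'(a_0)=g\big(Y^0\otimes1+\delta'(b)+O(1/R)\big)g .
\]
For large $R$ the first operator is positive. The second is not, since $g$ has dense range.
\end{proof}

\end{document}
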